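\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\evol}{\mathrm{evol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\sz}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Analyticity and Regularity of Lie Groups\\ Modeled over Quasi-Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
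We extend Birkhoff's solution of Hilbert's fifth problem for continuously differentiable groups from Banach spaces to real quasi-Banach spaces, and we solve Milnor's regularity problem in this class. A topological group whose multiplication is strictly differentiable at the identity, in some quasi-Banach chart, is a Lie group with Baker--Campbell--Hausdorff multiplication. The same groups are characterized by a metric condition. Unlike in the Banach case, the Lie algebra need not be isomorphic to the space in which the chart takes its values. For smooth groups it is, and the exponential map is a local diffeomorphism. All these groups are $C^\infty$-regular. They are $C^k$-regular, for an integer $k\geq 1$, exactly when the Lie algebra is $q$-normable for some $q>1/(k+1)$, and $C^0$-regular exactly when it is normable.
\end{abstract}

\tableofcontents

\section{Introduction}
In 1938 Birkhoff \cite{BIR} proved that a group whose multiplication is continuously differentiable in a Banach space chart has canonical coordinates, in which the product is given by the Baker--Campbell--Hausdorff series; see also Dynkin \cite{DYN}. Milnor later asked how much of this theory survives for other modeling spaces. Does an exponential map exist? Are continuous homomorphisms smooth? Is a simply connected group determined by its Lie algebra? Is the group regular, that is, can curves in the Lie algebra be integrated to curves in the group, with smooth dependence? We refer to \cite{MIL,HGF} for these questions. For general complete locally convex spaces, neither an exponential map nor regularity is automatic \cite{HS}.

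In this paper, we keep the local boundedness of Banach spaces and give up their local convexity. This leads to the quasi-Banach spaces, such as $\ell^p$, $L^p$, the Hardy spaces $H^p$ and the Schatten classes, with $0<p<1$. Bertram, Gl\"ockner and Neeb \cite{BGN} developed a differential calculus in which Lie groups over such spaces make sense, and many examples were constructed in \cite{HGT}. They point out that their theory provides no way to solve differential equations, and they list integration among its open problems. The difficulty is real in our setting. A continuous curve need not have a primitive, and the curve $t\mapsto 1_{[0,t]}\in L^p[0,1]$ is nonconstant with derivative zero. The classical proofs add up $n$ errors of size $o(1/n)$, whereas in $\ell^p$ the sum of $n$ such errors can be large.

We replace these arguments by repeated halving, based on the identity $x^2y^2=x(xy)x^{-1}\cdot xy$, so that only geometric series have to be summed. This yields the following results.
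\begin{enumerate}
\item[\bf 1)] Birkhoff's theorem holds for quasi-Banach charts. However, the Lie algebra has to be built from the group, and it can differ from the space of the chart.
\item[\bf 2)] For Lie groups modeled over quasi-Banach spaces, all four questions above have an affirmative answer.
\item[\bf 3)] The number of derivatives needed to integrate a curve is determined exactly by the geometry of the Lie algebra.
\end{enumerate}
The last statement reads as follows, cf.\ Theorem \ref{thm:reg}.
\vspace{6pt}

{\it A Lie group modeled over a quasi-Banach space is $C^k$-regular, for an integer $k\geq 1$, if and only if this space is $q$-normable for some $q>1/(k+1)$.}
\vspace{6pt}

\noindent
The plan of the paper is the following.
\begin{itemize}
\item Sect.\ \ref{sec:res} reviews earlier work and states our theorems.
\item Sect.\ \ref{sec:pre} collects facts on quasi-norms, the Hausdorff series and differentiable curves.
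\item Sect.\ \ref{sec:alg} constructs the Lie algebra from square roots in the group.
\item Sect.\ \ref{sec:ana} identifies the group law and proves Theorem \ref{thm:five}, Theorem \ref{thm:smooth} and Proposition \ref{prop:ex}.
\item Sect.\ \ref{sec:reg} proves Theorem \ref{thm:reg}.
\item Appendix \ref{app} characterizes smooth maps by polynomial approximation.
\end{itemize}

\section{Precise Statement of the Results}
\label{sec:res}
Vector spaces are real, and topological groups are Hausdorff. For $0<p\leq 1$, a \emph{$p$-norm} is a positive definite, absolutely homogeneous function with $\|x+y\|^p\leq\|x\|^p+\|y\|^p$. A topological vector space is \emph{$p$-normable} if a $p$-norm defines its topology. A \emph{quasi-Banach space} is a complete space that is $p$-normable for some $p$, and a \emph{quasi-Banach Lie algebra} is such a space with a continuous Lie bracket. By a \emph{Lie group} we mean a smooth Lie group in the sense of \cite{BGN} that is modeled over a quasi-Banach space.

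Let $G$ be a topological group with identity $e$, and write ${}^gz:=gzg^{-1}$.
\begin{itemize}
\item A \textbf{Birkhoff chart} is a homeomorphism of an open identity neighbourhood onto an open subset of a quasi-Banach space $E$, sending $e$ to $0$, in which multiplication is strictly differentiable at $(0,0)$. Identifying group elements with their coordinates, this means that for each $\varepsilon>0$ we have
\begin{equation}
\label{eq:birk}
\|xy-x'y'-(x-x')-(y-y')\|\leq\varepsilon\max(\|x-x'\|,\|y-y'\|)
\end{equation}
for all $x,y,x',y'$ sufficiently close to $0$.
\item A \textbf{pinched metric} is a complete right invariant metric $d$ defining the topology, for which there are $r>0$ and $1<a\leq b<a^2$ such that $|g|:=d(g,e)$ satisfies
\begin{equation}
\label{eq:pinch}
a\,|z|\leq|{}^gz\cdot z|\leq b\,|z|\qquad\text{whenever}\quad |g|,|z|\leq r.
\end{equation}
\item $G$ has \textbf{small square roots} if $\{g^2\,|\,g\in U\}$ is an identity neighbourhood for each identity neighbourhood $U$.
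\item $G$ is a \textbf{BCH group} if there are a quasi-Banach Lie algebra $\mg$ and a map $\exp\colon\mg\to G$, restricting to a homeomorphism between neighbourhoods of $0$ and $e$, with $\exp X\cdot\exp Y=\exp H(X,Y)$ near $0$. Here $H(X,Y)=X+Y+\frac12[X,Y]+\dots$ is the Hausdorff series.
\end{itemize}
A Lie group $G$ with Lie algebra $\mg$ is \textbf{$C^k$-regular}, for $k\in\NN\cup\{\infty\}$, if two conditions hold. First, for each $\phi\in C^k([0,1],\mg)$ there is exactly one $\mu\in C^{k+1}([0,1],G)$ with $\mu(0)=e$ and right logarithmic derivative $\delta^r\mu=\phi$. Second, the map $\evol\colon\phi\mapsto\mu(1)$ is smooth. This is the notion of \cite{MIL,HGR}, except that uniqueness has to be required here. The curve spaces are described in Sect.\ \ref{sec:curves}.

\subsection{State of the Art}
For Banach spaces, the basic result is the following \cite{BIR,DYN}.
\begin{known}
\label{thm:A}
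A topological group with a Birkhoff chart in a Banach space $E$ is a BCH group whose Lie algebra is isomorphic to $E$ as a Banach space.
\end{known}
\noindent
Enflo \cite{EN1,EN2} studied weaker differentiability conditions, and the passage from square roots to a linear structure. Building a Lie algebra from roots and the Trotter formula is a classical idea from the work on Hilbert's fifth problem, and we follow it in Sect.\ \ref{sec:alg}.

Without local convexity, the known results concern the integration of curves in vector spaces. Mazur and Orlicz \cite{MO} proved the following.
\begin{known}
A complete metrizable topological vector space is locally convex if and only if each continuous curve on $[0,1]$ with values in it is Riemann integrable.
\end{known}
\noindent
Primitives of continuous curves were studied by Kalton \cite{KAL} and by Albiac and Ansorena \cite{AA}, and further pathologies are described in \cite{HGE}. Turpin and Waelbroeck \cite{TW} showed that sufficiently differentiable functions with values in a quasi-Banach space can be integrated. Lemma \ref{lem:sew} below is a version of their result. We know of no earlier theorem that provides an exponential map for all Lie groups modeled over quasi-Banach spaces.

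\subsection{Statement of the Results}
Our first result is proved in Sect.\ \ref{sec:law}.
\begin{theorem}
\label{thm:five}
For a topological group $G$, the following are equivalent.
\begin{enumerate}
\item[\rm 1)] $G$ admits the structure of a Lie group modeled over a quasi-Banach space.
\item[\rm 2)] $G$ has a Birkhoff chart.
\item[\rm 3)] $G$ has a pinched metric and small square roots.
\item[\rm 4)] $G$ is a BCH group.
\end{enumerate}
\end{theorem}
\noindent
For such a group, $\mg$ and $\exp$ always denote the objects constructed in Sect.\ \ref{sec:alg}. They depend only on the topological group. The isomorphism $\mg\cong E$ in Theorem \ref{thm:A} does not carry over, cf.\ Sect.\ \ref{sec:ex}.
\begin{proposition}
\label{prop:ex}
For each $0<p<1$, there is an abelian group with a global Birkhoff chart in a $p$-normable space, whose Lie algebra is not $p$-normable.
\end{proposition}
\noindent
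This cannot happen in a smooth chart, cf.\ Sect.\ \ref{sec:smooth}.
\begin{theorem}
\label{thm:smooth}
Let $G$ be a Lie group modeled over a quasi-Banach space. Then $\exp\colon\mg\to G$ is smooth, and it is a local diffeomorphism at $0$. In particular, its differential at $0$ identifies $\mg$ with the tangent Lie algebra of $G$.
\end{theorem}
\begin{corollary}
Let $G$ and $G'$ be Lie groups modeled over quasi-Banach spaces.
\begin{enumerate}
\item[\rm 1)] Each continuous homomorphism $G\to G'$ is smooth, and its kernel is a Lie subgroup.
\item[\rm 2)] If $G$ is connected and simply connected, then each continuous Lie algebra homomorphism $\psi\colon\mg\to\mg'$ is the differential of a unique smooth homomorphism $G\to G'$. Hence connected and simply connected Lie groups with isomorphic Lie algebras are isomorphic.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{lem:functor}, a continuous homomorphism is continuous and linear in exponential coordinates. These are smooth charts by Theorem \ref{thm:smooth}, which gives 1). In 2), the map $\psi$ commutes with $H$. Thus $\exp X\mapsto\exp\psi(X)$ is a local homomorphism, and it extends to $G$ by the monodromy principle. Uniqueness follows from Lemma \ref{lem:functor} and connectedness.
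\end{proof}
\noindent
The regularity problem is settled in Sect.\ \ref{sec:reg}.
\begin{theorem}
\label{thm:reg}
Let $G$ be a Lie group modeled over a quasi-Banach space.
\begin{enumerate}
\item[\rm 1)] $G$ is $C^0$-regular if and only if $\mg$ is normable.
\item[\rm 2)] For an integer $k\geq1$, the group $G$ is $C^k$-regular if and only if $\mg$ is $q$-normable for some $q>1/(k+1)$.
\item[\rm 3)] $G$ is $C^\infty$-regular.
\end{enumerate}
\end{theorem}
\begin{remark}
For $p<1$, a group modeled over $\ell^p$ is thus $C^k$-regular exactly when $(k+1)p>1$. In particular, the classes of $C^k$-regular groups, $k\in\NN$, are all distinct. The borderline case $(k+1)p=1$ is regular for $k=0$, and for no other $k$.
\end{remark}
\begin{remark}
We do not determine which quasi-Banach Lie algebras belong to global groups, and we do not treat modeling spaces that fail to be locally bounded.
\end{remark}

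\section{Preliminaries}
\label{sec:pre}
\subsection{Conventions}
The letter $C$ denotes constants that may change from line to line, and $u=O(t)$ means $\|u\|\leq Ct$. An assertion about \emph{small} elements holds on a suitable neighbourhood of $0$ or $e$. A $p$-norm is also a $q$-norm for $q\leq p$, so we can use one exponent for finitely many spaces. Products carry the maximum norm. On a quasi-Banach space, $\|x-y\|^p$ is a complete invariant metric. Hence the contraction principle and the open mapping theorem apply, and $\sum x_n$ converges if $\sum\|x_n\|^p<\infty$.

By the Aoki--Rolewicz theorem, a Hausdorff topological vector space with a bounded zero neighbourhood is $p$-normable for some $p$ \cite[Ch.\ 1]{KPR}. We also need the inequality behind this theorem, for groups.
\begin{lemma}
\label{lem:AR}
Let $N\geq0$ be a function on an abelian group that vanishes exactly at $0$ and satisfies $N(x+y)^p\leq2\max(N(x),N(y))^p$. Then $N(\sum_i x_i)^p\leq4\sum_iN(x_i)^p$ for all finite sums.
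\end{lemma}
\begin{proof}
Discard the zero terms, and bound each $N(x_i)^p$ by the next power of two. If two terms have the same bound, replace them by their sum, with twice this bound. This preserves the total of the bounds. Once all bounds are distinct, add the terms in increasing order. The result has $N^p$ at most twice the largest bound.
\end{proof}

\subsection{The Hausdorff Series}
\begin{lemma}
\label{lem:H}
In a quasi-Banach Lie algebra $\mg$, the series $H$ converges to a smooth map near $(0,0)$. For small $\rho$ and arguments of norm at most $\rho$, we have $H(X,X)=2X$ and
\begin{gather}
\label{eq:H1}
\|H(X,Y)-H(X',Y')-(X-X')-(Y-Y')\|\leq C\rho\max(\|X-X'\|,\|Y-Y'\|),\\
\label{eq:H2}
H(2X,2Y)=H(\ee^{\ad X}Z,Z)\qquad\text{for}\quad Z=H(X,Y).
\end{gather}
\end{lemma}
\begin{proof}
Rescale the norm so that $\|[X,Y]\|\leq\|X\|\|Y\|$. Consider the Banach algebra of noncommutative series in two letters $\xi,\eta$ with summable coefficients, and its closed Lie subalgebra $\mathfrak f$ of Lie series. By the Dynkin--Specht--Wever theorem, a homogeneous Lie polynomial $u=\sum_wc_ww$ of degree $n$ equals $\frac1n\sum_wc_w[w]$, where $[w]$ is the iterated bracket of the word $w$. So $(X,Y)\mapsto u(X,Y)$ is the diagonal of an $n$-linear map on $\mg\times\mg$ of norm at most $2^{n/p}\|u\|_1$.

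The homogeneous parts of $H=\log(\ee^\xi\ee^\eta)$ satisfy $\|H_n\|_1\leq C^n$. This gives convergence and \eqref{eq:H1}, and smoothness follows from Lemma \ref{lem:ift}. The equation $H(X,X)=2X$ holds termwise.

The same bound shows that evaluation at a small pair is a continuous Lie algebra homomorphism $\mathfrak f\to\mg$. In $\mathfrak f$, equation \eqref{eq:H2} holds for $(\varepsilon\xi,\varepsilon\eta)$ with a small $\varepsilon>0$, because $x^2y^2={}^x(xy)\cdot xy$. Evaluate it at $(X/\varepsilon,Y/\varepsilon)$.
\end{proof}
\noindent
The bounded operators on a quasi-Banach space form a complete algebra with a submultiplicative $p$-norm. The same evaluation argument, with one letter, shows that the series $\ee^S$ and $\log T$ are mutually inverse near $0$ and $\id$, and that $\ee^{2S}=(\ee^S)^2$.

\subsection{Differentiable Curves}
\label{sec:curves}
Let $E$ be a quasi-Banach space and $k\in\NN$. A curve $\gamma$ in $E$, defined on a compact interval, is of class $C^k$ if there are continuous maps $\gamma_0,\dots,\gamma_{k-1}$ and $\gamma^\#$ such that
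\begin{equation}
\label{eq:curve}
\textstyle\gamma(s)=\sum_{j<k}\gamma_j(t)(s-t)^j+\gamma^\#(t,s)(s-t)^k\qquad\forall\: s,t.
\end{equation}
These maps are unique. We put $\gamma_k(t):=\gamma^\#(t,t)$, and $\dot\gamma:=\gamma_1$ if $k\geq1$. The largest of their supremum norms is denoted by $\|\gamma\|_k$. It makes $C^k([0,1],E)$ a quasi-Banach space. We let $C^k_*([0,1],E)$ be the subspace given by $\gamma(0)=0$, and $C^\infty([0,1],E)$ the intersection over all $k$, with the projective topology.

The class $C^k$ is local. Multiplying expansions shows that continuous bilinear maps act continuously on $C^k$-curves. Inserting \eqref{eq:curve} into Taylor's formula (Appendix \ref{app}) shows that smooth maps preserve the class. Thus $C^k$-curves in Lie groups are defined.
\begin{lemma}
\label{lem:der}
Differentiation is a continuous linear map $\partial\colon C^{k+1}([0,1],E)\to C^k([0,1],E)$, and $(\dot\gamma)_j=(j+1)\gamma_{j+1}$ for $j<k$.
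\end{lemma}
\begin{proof}
This is clear for $k=0$. For $k\geq1$, put $T_t(u):=\sum_{j\leq k}\gamma_j(t)(u-t)^j$. Then
\[
T_s(u)-T_t(u)=\gamma^\#(t,u)(u-t)^{k+1}-\gamma^\#(s,u)(u-s)^{k+1}.
\]
The left side is a polynomial of degree at most $k$. Its derivative at $s$ is $(s-t)^{-1}$ times a fixed linear combination of its values at $u_i:=t+\frac ik(s-t)$, $0\leq i\leq k$. Hence $\dot\gamma(s)-T_t'(s)$ is $(s-t)^k$ times a fixed linear combination of the $\gamma^\#(t,u_i)$ and $\gamma^\#(s,u_i)$.
\end{proof}
\begin{remark}
In \cite[Sect.\ 6]{BGN}, $C^k$-curves are described by continuity of the divided differences up to order $k$. This is the same class, although we will not use this fact. Newton's formula gives \eqref{eq:curve}. Conversely, \eqref{eq:curve} defines divided differences with repeated nodes. The identity $(w-u)\gamma[u,w,\dots]=(w-v)\gamma[v,w,\dots]+(v-u)\gamma[u,v,\dots]$ writes each of order $k$ as a convex combination of boundedly many with at most two distinct nodes. These tend to $\gamma_k(t)$ as the nodes tend to $t$, by the interpolation argument above.
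\end{remark}

\section{The Lie Algebra}
\label{sec:alg}
In this section, we pass from a chart to a metric, and from the metric to a Lie algebra.

\subsection{The Metric}
\begin{lemma}
\label{lem:metric}
A group with a Birkhoff chart has a pinched metric and small square roots.
\end{lemma}
\begin{proof}
Taking $(x',y')=(x,0)$ and $(x',y')=(0,y)$ in \eqref{eq:birk} gives
\begin{equation}
\label{eq:min}
xy=x+y+o(\min(\|x\|,\|y\|))\qquad\text{as}\quad x,y\to0.
\end{equation}
On a small ball, of radius $\rho$ say, we therefore have $\|xy\|^p\leq\|x\|^p+\|y\|^p+\min(\|x\|,\|y\|)^p$, and hence $\|xy\|^{p/2}\leq\|x\|^{p/2}+\|y\|^{p/2}$. Put $\|g\|:=\infty$ outside the chart, and
\[
|g|:=\min\big(\rho,\max(\|g\|,\|g^{-1}\|)\big)^{p/2}.
\]
This function is symmetric and subadditive. So $d(g,h):=|gh^{-1}|$ is a right invariant metric, and it defines the topology.

For small $x,y$ and $u:=xy^{-1}$, equation \eqref{eq:min} applied to $x=uy$ gives $\|x-y\|\leq C\|u\|$. After a right translation, the tail of a $d$-Cauchy sequence lies in a small ball. It is then Cauchy in $E$, and converges. Thus $d$ is complete.

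Next, \eqref{eq:min} gives $x^{-1}=-x+o(\|x\|)$. Applied to both sides of ${}^gz\cdot g=gz$, it gives ${}^gz=z+o(\|z\|)$ as $g,z\to e$. Hence ${}^gz\cdot z=2z+o(\|z\|)$, and $|{}^gz\cdot z|/|z|\to2^{p/2}$. So \eqref{eq:pinch} holds with $a$ and $b$ close to $2^{p/2}$.

Finally, by \eqref{eq:birk}, the map $y\mapsto y+\frac12(x-y^2)$ is a contraction on each sufficiently small closed ball around $0$. It preserves this ball if $x$ is small enough. Its fixed point is a square root of $x$.
\end{proof}

\subsection{Addition}
From now on until the end of Sect.\ \ref{sec:law}, the group $G$ has a pinched metric and small square roots. Write $\K(x,y):=xyx^{-1}y^{-1}$, and note that $|\K(x,y)|=|\K(y,x)|$. We have
\[
x^2y^{-2}={}^x(xy^{-1})\cdot xy^{-1}\qquad\text{and}\qquad \K(x^2,y)={}^x\K(x,y)\cdot\K(x,y).
\]
For $|x|,|y|\leq r/4$, condition \eqref{eq:pinch} therefore gives
\begin{gather}
\label{eq:sq}
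a\,d(x,y)\leq d(x^2,y^2)\leq b\,d(x,y),\\
\label{eq:com}
a\,|\K(x,y)|\leq\min(|\K(x^2,y)|,|\K(x,y^2)|),\\
\label{eq:conj}
|{}^xy|\leq(b+1)|y|,\qquad|\K(x,y)|\leq(b+2)\min(|x|,|y|).
\end{gather}
Choose $0<r_1\leq r/4$ such that each $x$ with $|x|\leq r_1$ has a square root $y$ with $|y|\leq r/4$. By \eqref{eq:sq}, this root is unique, and $|y|\leq|x|/a$. We put
\[
L:=\frac{b+1}{1-b/a^2},\qquad C_1:=2+4L,\qquad r_2:=r_1/C_1,\qquad r_3:=r_2/C_1.
\]
Let $\mg$ be the set of all sequences $X=(X_n)_{n\in\ZZ}$ in $G$ with $X_{n+1}^2=X_n$ for all $n$, and $X_n\to e$ as $n\to+\infty$. Define
\[
\textstyle\exp X:=X_0\qquad\text{and}\qquad\sz X:=\sup_{n\geq0}|X_n|.
\]
If $\sz X\leq r_1$, then $|X_n|\leq a^{-n}|X_0|$ for $n\geq0$, so that $\sz X=|X_0|$. For $s\leq r_1$, the map $\exp$ is a bijection from $\{\sz X\leq s\}$ onto $\{|x|\leq s\}$. If $\sz X,\sz Y\leq r_1$, then \eqref{eq:com} gives
\begin{equation}
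\label{eq:comn}
|\K(X_n,Y_n)|\leq a^{-2n}|\K(X_0,Y_0)|\qquad\forall\: n\geq0.
\end{equation}
\begin{lemma}
\label{lem:sum}
For $X,Y\in\mg$, the limits
\begin{equation}
\label{eq:trotter}
\textstyle(X+Y)_m:=\lim_{j\to\infty}(X_{m+j}Y_{m+j})^{2^j}\qquad(m\in\ZZ)
\end{equation}
exist, and this addition makes $\mg$ an abelian group. If $\sz X,\sz Y\leq r_2$, then
\begin{equation}
\label{eq:shadow}
d((X+Y)_m,X_mY_m)\leq L\,a^{-2m}|\K(X_0,Y_0)|\qquad\forall\: m\geq0.
\end{equation}
In particular, $\sz{X+Y}\leq C_1\max(\sz X,\sz Y)$ in this case.
\end{lemma}
\begin{proof}
Assume first that $\sz X,\sz Y\leq r_2$. Put $\omega:=|\K(X_0,Y_0)|\leq4r_2$ and $u_{m,j}:=(X_{m+j}Y_{m+j})^{2^j}$. We show by induction on $j$ that
\begin{equation}
\label{eq:ind}
d(u_{m,j},u_{m,j+1})\leq(b+1)\,\omega\, b^ja^{-2(m+j)}\qquad\forall\: m\geq0.
\end{equation}
For $j=0$, this follows from $x^2y^2(xy)^{-2}={}^x\K(x,y)$, together with \eqref{eq:conj} and \eqref{eq:comn}. If \eqref{eq:ind} holds up to $j$, then $|u_{m,i}|\leq2r_2+L\omega\leq r_1$ for all $m\geq 0$ and $i\leq j+1$. Since $u_{m,i+1}=u_{m+1,i}^2$, the estimate for $j+1$ follows from \eqref{eq:sq}.

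As $b<a^2$, the limits exist for $m\geq0$ and satisfy \eqref{eq:shadow}. Squaring shows that they exist for all $m\in\ZZ$, and they form an element of $\mg$. For general $X,Y$, we shift the indices.

Now consider the group of sequences $(x_n)_{n\geq0}$ tending to $e$. Those with $|x_n|=O(a^{-2n})$ form a subgroup, which is normal by \eqref{eq:conj}. Let $\mathcal Q$ be the quotient. If $X,Y\in\mg$ have the same class, then $d(X_m,Y_m)\leq b^{n-m}d(X_n,Y_n)\to0$ as $n\to\infty$, for all large $m$. Hence $\mg$ injects into $\mathcal Q$. Its image is closed under inversion. By \eqref{eq:shadow}, the class of $X+Y$ is the product of the classes of $X$ and $Y$, and these commute by \eqref{eq:comn}. So $\mg$ is an abelian subgroup of $\mathcal Q$.
\end{proof}
\noindent
We have $(jX)_n=X_n^j$ for $j\in\ZZ$. In particular, doubling is the shift, so $\mg$ is a module over the dyadic rationals.
\begin{lemma}
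\label{lem:comp}
If $\sz X,\sz Y\leq r_3$, then $C^{-1}d(X_0,Y_0)\leq\sz{X-Y}\leq C\,d(X_0,Y_0)$.
\end{lemma}
\begin{proof}
Put $V:=X-Y$ and $u:=X_0Y_0^{-1}$. Then $\sz V\leq r_2$, so $\sz V=|V_0|$. We have $\K(X_0,Y_0^{-1})=\K(u,Y_0^{-1})$. Thus \eqref{eq:shadow} and \eqref{eq:conj} give $d(V_0,u)\leq C|u|$, which is the upper bound. Applied to $X=V+Y$, they give $d(X_0,V_0Y_0)\leq C|V_0|$. Since $d(V_0Y_0,Y_0)=|V_0|$, the lower bound follows.
\end{proof}

\subsection{Scalar Multiplication}
\begin{lemma}
\label{lem:space}
The group $\mg$ is a quasi-Banach space in which the sets $\{\sz X\leq s\}$, $s>0$, form a base of zero neighbourhoods. The map $\exp$ is continuous, and it is a local homeomorphism at $0$. Let $\log$ be its local inverse, and put $X*Y:=\log(\exp X\exp Y)$. Then there is $0<\kappa\leq1$ such that, for small $X,Y$,
\begin{equation}
\label{eq:E0}
\|X*Y-X-Y\|\leq C\max(\|X\|,\|Y\|)^{1+\kappa}.
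\end{equation}
\end{lemma}
\begin{proof}
Put $N(X):=\inf\{2^n\,|\,n\in\ZZ,\ \sz{2^{-n}X}\leq r_3\}$. Then $N(-X)=N(X)$ and $N(2X)=2N(X)$. For $n\geq0$, we get from \eqref{eq:sq} that
\begin{equation}
\label{eq:N}
\sz X\leq b^{-n}r_3\quad\Longrightarrow\quad N(X)\leq2^{-n}\quad\Longrightarrow\quad\sz X\leq a^{-n}r_3.
\end{equation}
In particular, $N$ vanishes only at $0$. Choose $j\geq1$ with $C_1a^{-j}\leq1$. By Lemma \ref{lem:sum}, $N(X),N(Y)\leq2^{-j}$ implies $N(X+Y)\leq1$. By scaling, $N(X+Y)\leq2^j\max(N(X),N(Y))$ for all $X,Y$.

So $N$ defines a group topology on $\mg$, which has the stated base by \eqref{eq:N}. By Lemma \ref{lem:comp}, $\exp$ is a uniform isomorphism of $\{\sz X\leq r_3\}$ onto the complete set $\{|x|\leq r_3\}$. Hence $\mg$ is complete, and $\exp$ is a local homeomorphism at $0$. It is continuous everywhere, because $\exp X=(\exp2^{-n}X)^{2^n}$.

Apply Lemma \ref{lem:AR}, with $p=1/j$, to the binary expansion of a dyadic rational $t$. This gives $N(tX)\leq C|t|N(X)$. By completeness, scalar multiplication extends to $t\in\RR$ with a bound of the same form. The vector space axioms extend by continuity. Thus $\mg$ is a topological vector space in which $\{N\leq1\}$ is bounded, and it carries a $p$-norm $\|\cdot\|$ for some $p$. Both $N$ and $\|\cdot\|$ define the topology and are homogeneous under doubling, so they are equivalent.

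Finally, let $N(X),N(Y)\leq2^{-n}$ with $n$ large. Applying \eqref{eq:comn} to $2^nX$ and $2^nY$ gives $|\K(X_0,Y_0)|\leq Ca^{-2n}$. By \eqref{eq:shadow} and Lemma \ref{lem:comp}, we obtain $\sz{X*Y-X-Y}\leq Ca^{-2n}$. Define $\kappa\in(0,1]$ by $a^2=b^{1+\kappa}$. Then \eqref{eq:N} gives $N(X*Y-X-Y)\leq C2^{-(1+\kappa)n}$.
\end{proof}
\begin{lemma}
\label{lem:functor}
Let $F\colon G\to G'$ be a continuous homomorphism between groups with pinched metrics and small square roots. Then $F_*(X):=(F(X_n))_{n\in\ZZ}$ defines a continuous linear map $\mg\to\mg'$ with $F\circ\exp=\exp\circ F_*$.
\end{lemma}
\begin{proof}
The map $F_*$ is additive by \eqref{eq:trotter}, and $\sz{F_*X}\to0$ as $\sz X\to0$. A continuous additive map is linear.
\end{proof}

\subsection{The Adjoint Action}
Let $\Ad_g$ be the operator that Lemma \ref{lem:functor} assigns to conjugation by $g$.
\begin{lemma}
\label{lem:ad}
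There is a continuous Lie bracket on $\mg$ with $\Ad_{\exp X}=\ee^{\ad X}$ for all $X\in\mg$.
\end{lemma}
\begin{proof}
Let $\sz Y\leq r_3/(b+1)$ and $|g|\leq r/4$. By \eqref{eq:conj} and Lemma \ref{lem:comp},
\[
\sz{\Ad_gY-Y}\leq C|\K(g,Y_0)|\leq C|g|.
\]
Hence $\Ad$ is a homomorphism that is continuous for the operator norm.

For small $X$, define $\ad X:=\log\Ad_{\exp X}$. Then $\ad(2X)=2\ad X$. We extend $\ad$ to $\mg$ by this rule, and obtain $\Ad_{\exp X}=\ee^{\ad X}$ for all $X$. For operators $S,T$, we have $\log(\ee^{tS}\ee^{tT})=t(S+T)+O(t^2)$. So applying $\Ad$ to \eqref{eq:trotter} gives $\ee^{\ad(X+Y)}=\ee^{\ad X+\ad Y}$. Thus $\ad$ is additive near $0$, and hence everywhere. It is continuous at $0$, and therefore linear.

Put $[X,Y]:=(\ad X)Y$. Since $\Ad_{\exp X}X=X$, we have $[X,X]=0$. From $\exp(\Ad_gY)={}^g\exp Y$ we get $\ad(\Ad_gY)=\Ad_g\circ\ad Y\circ\Ad_g^{-1}$. For $g=\exp(tX)$, the terms of first order in $t$ give the Jacobi identity.
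\end{proof}

\section{Analyticity}
\label{sec:ana}
\subsection{The Group Law}
\label{sec:law}
By Lemma \ref{lem:ad}, the identity $x^2y^2={}^x(xy)\cdot xy$ reads
\begin{equation}
\label{eq:dbl}
(2X)*(2Y)=(\ee^{\ad X}Z)*Z\qquad\text{for}\quad Z=X*Y.
\end{equation}
The Hausdorff series satisfies the same equation \eqref{eq:H2}. We will show that the two solutions coincide. The first step is an improvement of \eqref{eq:E0} near the diagonal.
\begin{lemma}
\label{lem:diag}
For small $\rho$ and $\|X\|,\|Y\|\leq\rho$, we have $\|X*Y-X-Y\|\leq C\rho^\kappa\|X-Y\|$.
\end{lemma}
\begin{proof}
Put $Z_n:=2^n\big((2^{-n}X)*(2^{-n}Y)\big)$, so that $Z_n\to X+Y$ by \eqref{eq:E0}. The element $W:=2^{-n-1}Z_{n+1}$ has norm at most $C2^{-n}\rho$. By \eqref{eq:dbl} and \eqref{eq:E0},
\[
2^{-n}Z_n=\big(\ee^{2^{-n-1}\ad X}W\big)*W=2W+O\big((2^{-n}\rho)^\kappa\|W\|\big).
\]
Thus $\|Z_n-Z_{n+1}\|\leq C(2^{-n}\rho)^\kappa\|Z_{n+1}\|$. The product of the numbers $1+C(2^{-n}\rho)^{\kappa p}$ converges, so $\|Z_n\|\leq C\|X+Y\|$ for all $n\geq 0$. Summing the differences gives
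\begin{equation}
\label{eq:anti}
X*Y=X+Y+O(\rho^\kappa\|X+Y\|).
\end{equation}
Now put $D:=X*Y-2X$, and apply \eqref{eq:anti} to both sides of $(-2X)*(X*Y)=(-X)*Y$. We get $D+O(\rho^\kappa\|D\|)=Y-X+O(\rho^\kappa\|Y-X\|)$. For small $\rho$, this gives first $\|D\|\leq C\|Y-X\|$, and then the claim.
\end{proof}
\begin{proposition}
\label{prop:bch}
We have $X*Y=H(X,Y)$ for all small $X,Y\in\mg$.
\end{proposition}
\begin{proof}
Put $c(X,Y):=X*Y-H(X,Y)$, and consider the zero neighbourhoods
\[
\mathcal D_\rho:=\{(X,Y)\,|\,\|X\|^p+\|X-Y\|^p\leq\rho^p\}.
\]
Let $M(\rho)$ be the least constant with $\|c(X,Y)\|\leq M(\rho)\|X-Y\|$ on $\mathcal D_\rho$. Lemma \ref{lem:diag}, together with \eqref{eq:H1} for $X'=Y'=X$, shows that $M(\rho)\leq C\rho^\kappa$ for small $\rho$.

Let $(X,Y)\in\mathcal D_\rho$, and put $S:=\ee^{\ad X/2}$ and $Z:=(X/2)*(Y/2)$. Lemma \ref{lem:diag} gives $Z-X=\frac12(Y-X)+O(\rho^\kappa\|X-Y\|)$. Since $SX=X$, it follows that
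\begin{align*}
SZ-X&=S(Z-X)=\tfrac12(Y-X)+O(\rho^\kappa\|X-Y\|),\\
SZ-Z&=(S-\id)(Z-X)=O(\rho\|X-Y\|).
\end{align*}
Hence $\|SZ\|^p+\|SZ-Z\|^p\leq\|X\|^p+(2^{-p}+C\rho^{\kappa p})\|X-Y\|^p$. So $(SZ,Z)$ belongs to $\mathcal D_\rho$ again if $\rho$ is small.

Put $\tilde Z:=H(X/2,Y/2)$. Then $Z-\tilde Z=c(X/2,Y/2)$ has norm at most $\frac12M(\rho/2)\|X-Y\|$. By \eqref{eq:dbl}, \eqref{eq:H2} and \eqref{eq:H1},
\begin{align*}
c(X,Y)&=c(SZ,Z)+H(SZ,Z)-H(S\tilde Z,\tilde Z)\\
&=c(SZ,Z)+2(Z-\tilde Z)+O(\rho\|Z-\tilde Z\|).
\end{align*}
We conclude that
\[
M(\rho)^p\leq C\rho^pM(\rho)^p+(1+C\rho^p)M(\rho/2)^p.
\]
For small $\rho$, the first term on the right can be absorbed. Iteration then gives $M(\rho)\leq CM(2^{-n}\rho)$, with $C$ independent of $n$. Letting $n\to\infty$ shows that $M(\rho)=0$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:five}]
The implication 1)$\Rightarrow$2) is the case $R=1$ of \eqref{eq:lip}, applied to the multiplication. Lemma \ref{lem:metric} gives 2)$\Rightarrow$3). Lemma \ref{lem:space}, Lemma \ref{lem:ad} and Proposition \ref{prop:bch} give 3)$\Rightarrow$4).

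If 4) holds, then \eqref{eq:H1} shows that $G$ has a Birkhoff chart, so the above constructions apply to $G$. Use the maps $X\mapsto g\exp X$, on a small ball, as local parametrizations. The transition maps have the form $X\mapsto H(X',X)$. Moreover,
\[
g\exp X\cdot h\exp Y=gh\exp H(\Ad_h^{-1}X,Y)\qquad\text{and}\qquad(g\exp X)^{-1}=g^{-1}\exp(-\Ad_gX)
\]
for small $X,Y$. All these maps are smooth by Lemma \ref{lem:H}, which proves 1).
\end{proof}

\subsection{Smooth Groups}
\label{sec:smooth}
In a smooth chart, the exponential map linearizes the squaring map. We expand it as in the classical theorem of Koenigs and Poincar\'e.
\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $\Xi$ be a chart with values in $E$ and $\Xi(e)=0$. Let $\mathrm m$ be the multiplication in this chart, and put $\sigma(x):=\mathrm m(x,x)=2x+O(\|x\|^2)$. Then $\chi:=\Xi\circ\exp$ is a local homeomorphism at $0$ with
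\begin{equation}
\label{eq:koe}
\chi(2X)=\sigma(\chi(X)).
\end{equation}

\emph{The linear term.} For small $X$, equation \eqref{eq:koe} gives $\|\chi(2^{-n}X)\|\leq(2/3)^n\|\chi(X)\|$. So the elements $y_n:=2^n\chi(2^{-n}X)$ satisfy
\[
\|y_n-y_{n+1}\|\leq C(2/3)^n\|\chi(X)\|\,\|y_{n+1}\|.
\]
Hence $\|y_n\|\leq C\|\chi(X)\|$, and the limit $T(X):=\lim_ny_n$ exists, with
\begin{equation}
\label{eq:T}
T(X)=\chi(X)+O(\|\chi(X)\|^2).
\end{equation}
The limit then exists for all $X\in\mg$, and $T(2X)=2T(X)$. On a small shell $\varepsilon/2\leq\|X\|\leq\varepsilon$, the function $\|\chi\|$ is bounded above and away from zero. By \eqref{eq:T} and scaling, $C^{-1}\|X\|\leq\|T(X)\|\leq C\|X\|$ on $\mg$. In particular, $\chi(X)=O(\|X\|)$.

By \eqref{eq:H1}, we have $\exp(t(X+Y))=\exp(tX)\exp(tY)\exp(O(t^2))$ as $t\to0$. Thus $\chi(t(X+Y))=\chi(tX)+\chi(tY)+O(t^2)$, and $T$ is additive. So $T$ is a linear embedding with closed range. By \eqref{eq:T}, each small $x\in E$ has distance $O(\|x\|^2)$ from this range. By scaling, $T$ is surjective. We identify $\mg$ with $E$ via $T$, so that $\chi(X)=X+O(\|X\|^2)$.

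\emph{Higher terms.} Let $n\geq2$, and assume that $\chi=P+R$, where $P$ is a polynomial and $R(X)=O(\|X\|^n)$. Insert this into \eqref{eq:koe}, and replace $\sigma$ by its Taylor polynomial of order $n$. We obtain
\[
R(2X)-2R(X)=Q(X)+O(\|X\|^{n+1})
\]
with a polynomial $Q$ of degree at most $n$. The left side is $O(\|X\|^n)$, so $Q$ is homogeneous of degree $n$. Put $\tilde R:=R-Q/(2^n-2)$. Then $\tilde R(X)=O(\|X\|^n)$ and $\tilde R(2X)-2\tilde R(X)=O(\|X\|^{n+1})$. Therefore
\[
\textstyle\tilde R(X)=\sum_{j\geq0}2^j\big(\tilde R(2^{-j}X)-2\tilde R(2^{-j-1}X)\big)=O(\|X\|^{n+1}).
\]
By induction, $\chi$ has polynomial expansions of every order at $0$.

\emph{Smoothness.} For $X,V$ in a fixed small ball, Proposition \ref{prop:bch} gives
\[
\chi(X+V)=\mathrm m\big(\chi(X),\chi(H(-X,X+V))\big),
\]
and $H(-X,X)=0$. We substitute the expansions of $H$ at $(-X,X)$, of $\chi$ at $0$, and of $\mathrm m$ at $(\chi(X),0)$. This yields expansions of $\chi$ of every order at $X$, with bounds that are locally uniform in $X$. By Lemma \ref{lem:calc}, $\chi$ is smooth near $0$, and by Lemma \ref{lem:ift} it is a local diffeomorphism. Finally, $\exp X=(\exp2^{-n}X)^{2^n}$ shows that $\exp$ is smooth on $\mg$.
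\end{proof}

\subsection{An Example}
\label{sec:ex}
The following construction combines the curve $t\mapsto1_{[0,t]}$ with a twisted sum in the manner of Kalton and Peck \cite{KP}.
\begin{proof}[Proof of Proposition \ref{prop:ex}]
Let $\mathbf 1\in L^p:=L^p[0,1]$ be the constant function. Let $\Omega_0\colon\RR\to L^p$ be the $1$-periodic map with $\Omega_0(x)=1_{[0,x]}-x\mathbf 1$ on $[0,1]$. It is continuous and bounded, and
\[
\|\Omega_0(x+h)-\Omega_0(x)+h\mathbf 1\|=|h|^{1/p}\qquad\text{for}\quad|h|\leq1.
\]
Put $\Omega(x):=\sum_{j\geq1}j^{-1}2^{-j}\Omega_0(2^jx)$. For $J\geq1$ and $2^{-J-1}<|h|\leq2^{-J}$, we obtain
\begin{equation}
\label{eq:Om}
\textstyle\Omega(x+h)-\Omega(x)=-h\big(\sum_{j\leq J}1/j\big)\mathbf 1+O(|h|/J),
\end{equation}
uniformly in $x$. Indeed, since $p<1$, the $p$-th power of the error is at most
\[
\textstyle\sum_{j\leq J}(|h|/j)^p(2^j|h|)^{1-p}+C\sum_{j>J}(2^{-j}/j)^p\leq C(|h|/J)^p.
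\]
The main term in \eqref{eq:Om} does not depend on $x$. Hence the bounded map $c(x,y):=\Omega(x+y)-\Omega(x)-\Omega(y)$ satisfies
\begin{equation}
\label{eq:flat}
\|c(x,y)-c(x',y')\|=o(\delta)\qquad\text{as}\quad\delta:=\max(|x-x'|,|y-y'|)\to0,
\end{equation}
uniformly in the arguments. The rule $(x,u)(y,v):=(x+y,u+v+c(x,y))$ makes $\RR\times L^p$ an abelian group. It contains the one-parameter subgroup $\gamma(s):=(s,\Omega(s))$. By \eqref{eq:Om}, $\|\gamma(s)\|/|s|\to\infty$ as $s\to0$.

Let $G$ be the $p$-normed space $\ell^p(\RR\times L^p)$, with this product in each coordinate. By \eqref{eq:flat}, it is a topological group, and the identity map is a Birkhoff chart. Let $X^{(i)}\in\mg$ generate the copy of $\gamma$ in the $i$-th coordinate. These elements form a bounded set, because $\sz{2^{-n}X^{(i)}}\to0$ uniformly in $i$.

Suppose that $\mg$ is $p$-normable. Then the elements $Y_n:=n^{-1/p}\sum_{i\leq n}X^{(i)}$ form a bounded set. So there is $t>0$ such that all $\exp(tY_n)$ lie in the unit ball of the chart. But $\|\exp(tY_n)\|=n^{1/p}\|\gamma(tn^{-1/p})\|\to\infty$, a contradiction.
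\end{proof}

\section{Regularity}
\label{sec:reg}
We first decide when curves in a quasi-Banach space $E$ can be integrated, and then pass to the group.

\subsection{Existence of Primitives}
The next lemma goes back to \cite{TW}. We prove the form we need by Young's method of deleting partition points \cite{YOU}.
\begin{lemma}
\label{lem:sew}
Assume that $E$ is $q$-normable with $(k+1)q>1$, or that $k=0$ and $E$ is normable. Then $\partial\colon C_*^{k+1}([0,1],E)\to C^k([0,1],E)$ is an isomorphism.
\end{lemma}
\begin{proof}
The normable case with $k=0$ is classical. In the other case, it suffices to prove bijectivity. If $\dot\gamma=0$, then Lemma \ref{lem:der} gives $\gamma(s)-\gamma(t)=O(|s-t|^{k+1})$. Dividing $[0,s]$ into $n$ equal parts, we get $\|\gamma(s)\|^q\leq Cn^{1-(k+1)q}\to0$. So $\partial$ is injective.

Let $\phi\in C^k([0,1],E)$. Put $T_t(u):=\sum_{j\leq k}\phi_j(t)(u-t)^j$ and $A(t,s):=\int_t^sT_t(u)\,\dd u$. The mean of a polynomial of degree at most $k$ over an interval is a fixed linear combination of $k+1$ of its values there. So, for $t,u,s$ in an interval of length $\delta$,
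\begin{equation}
\label{eq:A}
\textstyle\|A(t,s)-A(t,u)-A(u,s)\|=\big\|\int_u^s(T_t-T_u)\big\|\leq\varepsilon(\delta)\,\delta^{k+1},
\end{equation}
where $\varepsilon$ is increasing and $\varepsilon(\delta)\to0$ as $\delta\to0$.

For a partition $\pi=(t_i)$ of $[t,s]$, put $A(\pi):=\sum_iA(t_i,t_{i+1})$. If $\pi$ has $m$ interior points, then one of them has neighbours at distance at most $2(s-t)/m$ from each other. We delete this point and repeat. Since $\sum_mm^{-(k+1)q}<\infty$, estimate \eqref{eq:A} gives
\[
\|A(\pi)-A(t,s)\|\leq C\varepsilon(s-t)\,(s-t)^{k+1}.
\]
Applying this on each interval of $\pi$, we find $\|A(\pi')-A(\pi)\|^q\leq C\operatorname{mesh}(\pi)^{(k+1)q-1}$ for each refinement $\pi'$. So the sums converge as the mesh tends to $0$, and the limit is additive in the interval.

Let $\gamma(s)$ be the limit for $[0,s]$. Then $\gamma(s)=\gamma(t)+A(t,s)+o(|s-t|^{k+1})$ uniformly for $t\leq s$. By \eqref{eq:A}, we have $A(t,s)+A(s,t)=o(|s-t|^{k+1})$, so the same holds for $s\leq t$. Hence $\gamma$ is of class $C^{k+1}$, and $\dot\gamma=\phi$.
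\end{proof}

\subsection{A Converse Statement}
\begin{lemma}
\label{lem:conv}
Assume that $\|\int_0^1\phi(t)\,\dd t\|\leq C\|\phi\|_k$ for all smooth curves $\phi$ with values in finite dimensional subspaces of $E$. If $k=0$, then $E$ is normable. If $k\geq1$, then $E$ is $q$-normable for some $q>1/(k+1)$.
\end{lemma}
\begin{proof}
We may assume $E\neq0$. Put
\[
\alpha_n:=\sup\{\|x_1+\dots+x_n\|\,|\,\|x_1\|,\dots,\|x_n\|\leq1\}.
\]
This sequence is increasing, and $\alpha_{mn}\leq\alpha_m\alpha_n$. If $\|x_i\|\leq1$, and at most $m$ of the scalars $c_i$ are nonzero, then
\begin{equation}
\label{eq:count}
\textstyle\|\sum_ic_ix_i\|\leq\alpha_m\max_i|c_i|.
\end{equation}

\emph{One scale.} Choose smooth bumps $\beta_1,\dots,\beta_n$ on $[0,1]$ with disjoint supports, integral $1$, and $\|\beta_i\|_k\leq Cn^{k+1}$. For $\|x_i\|\leq1$, the curve $\phi=\sum_i\beta_ix_i$ has $\|\phi\|_k\leq Cn^{k+1}$, by \eqref{eq:count} with $m=2$. Its integral is $\sum_ix_i$. Hence
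\begin{equation}
\label{eq:one}
\alpha_n\leq Cn^{k+1}.
\end{equation}
For $k=0$, this shows that the convex hull of the unit ball is bounded, so $E$ is normable.

\emph{Many scales.} Let $k\geq1$. Fix $J\geq1$, put $\lambda_j:=2^{-j}/(2k)$ for $1\leq j\leq J$, and let $n\geq1/\lambda_J$ be an integer. The constants below depend neither on $J$ nor on $n$. Choose a smooth probability density $\eta\leq Cn$ supported in $[0,1/n]$. Let $B_j$ be the convolution of $\eta$ with $k$ copies of $\lambda_j^{-1}1_{[0,\lambda_j]}$. Then $B_j$ has integral $1$, its support has length at most $C\lambda_j$, and $|B_j^{(l)}|\leq C\lambda_j^{-l-1}$ for $l<k$. Moreover,
\begin{equation}
\label{eq:B}
\textstyle B_j^{(k)}=\lambda_j^{-k}\sum_{l=0}^k(-1)^l\binom kl\,\eta(\,\cdot-l\lambda_j).
\end{equation}
For $1\leq i\leq n$, the translates $\beta_{j,i}:=B_j(\,\cdot-i/(4n))$ are supported in $[0,1]$. Given vectors with $\|x_{j,i}\|\leq1$, put
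\[
\textstyle\phi[j]:=\sum_{i=1}^n\beta_{j,i}\,x_{j,i}\qquad\text{and}\qquad\phi:=\sum_{j=1}^J\phi[j].
\]
Each point lies in the support of at most $Cn\lambda_j$ of the $\beta_{j,i}$. For $l<k$, estimates \eqref{eq:count} and \eqref{eq:one} therefore give
\begin{equation}
\label{eq:low}
\|\phi[j]_l(t)\|\leq C(n\lambda_j)^{k+1}\lambda_j^{-l-1}\leq Cn^{k+1}\lambda_j.
\end{equation}
For the remainder, fix $s,t$ and put $h:=\max(|s-t|,1/n)$. By Taylor's formula and \eqref{eq:B},
\[
\textstyle|\beta_{j,i}^\#(t,s)|\leq\int_0^1|\beta_{j,i}^{(k)}(t+\theta(s-t))|\,\dd\theta\leq C\lambda_j^{-k}h^{-1}.
\]
This coefficient vanishes unless the segment from $t$ to $s$ meets the support of $\beta_{j,i}^{(k)}$, which happens for at most $Cnh$ indices $i$. It also vanishes unless $s$ or $t$ lies in the support of $\beta_{j,i}$, which happens for at most $Cn\lambda_j$ indices. Since $k\geq1$, we obtain
\begin{equation}
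\label{eq:top}
\|\phi[j]^\#(t,s)\|\leq C\big(n\min(h,\lambda_j)\big)^{k+1}\lambda_j^{-k}h^{-1}\leq Cn^{k+1}\min(h/\lambda_j,\lambda_j/h).
\end{equation}
The $p$-th powers of the bounds \eqref{eq:low} and \eqref{eq:top} are dominated by geometric series in $j$. Hence $\|\phi\|_k\leq Cn^{k+1}$. As the integral of $\phi$ is $\sum_{j,i}x_{j,i}$, we conclude that $\alpha_{Jn}\leq Cn^{k+1}$. For large $J$, this gives an integer $m\geq2$ with $\alpha_m<m^{k+1}$.

\emph{Conclusion.} The rest is the usual submultiplicativity argument. Write $\alpha_m=m^\tau$, where $1\leq\tau<k+1$. Then $\alpha_n\leq Cn^\tau$ for all $n$. Choose $q$ with $1/(k+1)<q<1/\tau$, and let $\sum_i\|x_i\|^q\leq1$. For $l\geq0$, at most $2^{(l+1)q}$ of the $x_i$ have norm in $(2^{-l-1},2^{-l}]$. Their sum has norm at most $C2^{-l(1-q\tau)}$. Summing over $l$ gives $\|\sum_ix_i\|\leq C$. Consequently, the infimum of $(\sum_i\|x_i\|^q)^{1/q}$ over all finite decompositions $x=\sum_ix_i$ is an equivalent $q$-norm.
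\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}
By Theorem \ref{thm:smooth}, we can use $\log$ as a chart. Then $\delta^r\mu(t)$ is the derivative of $h\mapsto\log(\mu(t+h)\mu(t)^{-1})$ at $0$. Fix $k\in\NN$, and write $C^k$ and $C_*^{k+1}$ for the spaces of $\mg$-valued curves on $[0,1]$. By Lemma \ref{lem:der} and Lemma \ref{lem:ift}, the map
\[
\textstyle\Psi\colon C_*^{k+1}\to C^k,\qquad Z\mapsto\sum_{n\geq0}\frac1{(n+1)!}(\ad Z)^n\dot Z
\]
is smooth near $0$, and its differential at $0$ is $\partial$. The part of $H(Z+V,-Z)$ that is linear in $V$ is $\sum_n\frac1{(n+1)!}(\ad Z)^nV$. Hence
\begin{equation}
\label{eq:dexp}
\delta^r(\exp Z)=\Psi(Z)\qquad\text{for small}\quad Z\in C_*^{k+1}.
\end{equation}

\emph{Sufficiency.} Let $\mg$ satisfy the condition in 1) or 2). By Lemma \ref{lem:sew} and Lemma \ref{lem:ift}, $\Psi$ is a local diffeomorphism at $0$.

Let $\mu$ and $\nu$ be $C^{k+1}$-curves on a compact interval with $\delta^r\mu=\delta^r\nu$ and $\mu(t)=\nu(t)$ for some $t$. Let $h\neq0$ be small, with $t+h$ in the interval. The curve $u\mapsto\log(\mu(t+hu)\mu(t)^{-1})$ has norm $O(|h|)$ in $C_*^{k+1}$, and so has the corresponding curve for $\nu$. By \eqref{eq:dexp}, both have the same image under $\Psi$, so they coincide. Thus the set where $\mu=\nu$ is open and closed. This proves uniqueness.

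Let $R>0$, and choose $m\geq2$ so large that $\Psi^{-1}$ is defined on the ball of radius $2R/m$. If $\|\phi\|_k<R$ and $[t,t+h]\subseteq[0,1]$ with $0<h\leq2/m$, then $\phi_{t,h}:=h\,\phi(t+h\,\cdot)$ lies in this ball. By \eqref{eq:dexp}, the equation $\delta^r\mu=\phi$ has a solution of class $C^{k+1}$ on each such interval. By uniqueness, suitable right translates of these solutions agree on overlaps. They patch to a solution on $[0,1]$, and
\[
\evol(\phi)=g_{m-1}\cdots g_1g_0\qquad\text{with}\quad g_j:=\exp\big(\Psi^{-1}(\phi_{j/m,1/m})(1)\big).
\]
This expression is smooth in $\phi$ for $\|\phi\|_k<R$. Hence $G$ is $C^k$-regular.

\emph{Necessity.} Let $G$ be $C^k$-regular, and let $I\colon C^k\to\mg$ be the differential of $\evol$ at $0$. It is continuous and linear. For $Z\in C_*^{k+1}$ and small $t$, equation \eqref{eq:dexp} gives $\evol(\Psi(tZ))=\exp(tZ(1))$. Differentiating at $t=0$, we get $I(\dot Z)=Z(1)$. So Lemma \ref{lem:conv} applies to $\mg$. This completes the proof of 1) and 2).

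Finally, $\mg$ is $p$-normable for some $p$, so $G$ is $C^k$-regular for all $k>1/p-1$. For smooth $\phi$, the solutions for these values of $k$ coincide by uniqueness, and hence are smooth. The inclusion $C^\infty([0,1],\mg)\to C^k$ is continuous and linear, so $\evol$ is smooth on $C^\infty([0,1],\mg)$. This proves 3).\qed

\appendix
\section*{APPENDIX}
\section{Differential Calculus in Quasi-Banach Spaces}
\label{app}
Let $E,F$ be quasi-Banach spaces, and let $U\subseteq E$ be open. Following \cite{BGN}, a continuous map $f\colon U\to F$ is of class $C^1$ if
\[
f^{[1]}(x,v,t):=\big(f(x+tv)-f(x)\big)/t
\]
extends continuously to $t=0$. It is of class $C^{k+1}$ if moreover $f^{[1]}$ is of class $C^k$, and smooth if this holds for all $k$. For a $C^k$-map, the differentials $\dd^jf\colon U\times E^j\to F$, $j\leq k$, are continuous, and multilinear in the last $j$ arguments. By Theorems 5.1 and 5.4 in \cite{BGN}, we have
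\begin{equation}
\label{eq:taylor}
\textstyle f(x+tv)=\sum_{j\leq k}\frac{t^j}{j!}\,\dd^jf(x)(v,\dots,v)+t^k\mathrm R(x,v,t)
\end{equation}
with a continuous map $\mathrm R$.

A \emph{polynomial} is a finite sum $P=\sum_jP_j$, where $P_j$ is the diagonal of a continuous $j$-linear map. We write $\|P_j\|$ for the supremum on the unit ball. Suppose that $P$ has degree at most $D$, and is bounded by $M$ on the ball $B(0,\delta)$. Interpolation along lines gives $\|P_j\|\leq C_DM\delta^{-j}$. By polarization, $P$ is then Lipschitz on this ball with constant $C_DM/\delta$.

The next lemma adapts the converse of Taylor's theorem, and Campanato's description of smoothness, to this calculus.
\begin{lemma}
\label{lem:calc}
For $f\colon U\to F$, the following are equivalent.
\begin{enumerate}
\item[\rm a)] $f$ is smooth.
\item[\rm b)] For each $R\in\NN$, each point has a neighbourhood $V$ and constants $C,\delta_0>0$ with the following property. For $x\in V$, there is a polynomial $P^x$ of degree at most $R$ such that $\|P^x_j\|\leq C$ for all $j$, and $\|f(x+v)-P^x(v)\|\leq C\|v\|^{R+1}$ for $\|v\|\leq\delta_0$.
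\item[\rm c)] $f$ is locally bounded. Moreover, for each $s>0$, each point has a neighbourhood $V$ and constants $C,D,\delta_0>0$ with the following property. For $x\in V$ and $0<\delta\leq\delta_0$, some polynomial of degree at most $D$ differs from $f$ by at most $C\delta^s$ on $B(x,\delta)$.
\end{enumerate}
In the situation of {\rm b)}, for small $\delta$ and locally uniformly in $x$,
\begin{equation}
\label{eq:lip}
f-P^x(\,\cdot-x)\quad\text{is Lipschitz on $B(x,\delta)$ with constant}\quad C\delta^R.
\end{equation}
\end{lemma}
\begin{proof}
a)$\Rightarrow$b). Use \eqref{eq:taylor} with $k=R+1$. By continuity, the differentials and the remainder are bounded for $\|x-x_0\|,\|v\|,|t|\leq\varepsilon$. Write a small increment as $tv$ with $\|v\|=\varepsilon$.

c)$\Rightarrow$b). Take $s:=R+3/2$ and $\delta_n:=2^{-n}\delta_0$. Let $P^{(n)}$ approximate $f(x+\cdot\,)$ on $B(0,\delta_n)$. Then $\|P_j^{(n+1)}-P_j^{(n)}\|\leq C\delta_n^{s-j}$. After shrinking $V$ and $\delta_0$, local boundedness gives $\|P^{(0)}_j\|\leq C$. For $j<s$, the $P_j^{(n)}$ thus converge to some $P_j$, with $\|P_j\|\leq C$ and $\|P_j^{(n)}-P_j\|\leq C\delta_n^{s-j}$. For $j>s$, we have $\|P_j^{(n)}\|\leq C\delta_n^{s-j}$. Choosing $\delta_n$ comparable to $\|v\|$, we get $f(x+v)=\sum_{j\leq R+1}P_j(v)+O(\|v\|^s)$. This implies b).

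b)$\Rightarrow$\eqref{eq:lip}. Let $y,y'\in B(x,\delta)$. The polynomial $P^y(\,\cdot-y)-P^x(\,\cdot-x)$ is bounded by $C\delta^{R+1}$ on $B(x,\delta)$, so it has Lipschitz constant $C\delta^R$ there. The map $f-P^y(\,\cdot-y)$ vanishes at $y$, and is $O(\|y'-y\|^{R+1})$ at $y'$. Adding the two maps gives the claim.

b)$\Rightarrow$a). Property b) implies that $f$ is locally Lipschitz. Put $f^{[1]}(x,v,0):=P^x_1(v)$, which does not depend on $R\geq1$. By induction, it suffices to show that $f^{[1]}$ has property b) again. Near points with $t\neq0$, this holds because b) is stable under composition.

Near a point $(x_0,v_0,0)$, the map $f^{[1]}$ is bounded, and we verify c) on a ball of radius $\delta$ around $(x,v,t)$. Suppose first that $|t|\leq\sqrt\delta$. Then \eqref{eq:lip}, applied with radius $C\sqrt\delta$, shows that $f^{[1]}$ differs from the polynomial $(P^x(\,\cdot-x))^{[1]}$ by $O(\delta^{R/2})$. Suppose next that $|t|>\sqrt\delta$. Then $P^{x+tv}$ and $P^x$ approximate the numerator of $f^{[1]}$ up to $O(\delta^{R+1})$. The reciprocal of the denominator is $O(\delta^{-1/2})$, and its Taylor polynomial of order $R$ at $t$ approximates it up to $O(\delta^{R/2})$. In both cases, a polynomial of degree at most $3R$ approximates $f^{[1]}$ up to $O(\delta^{R/2})$. Since $R$ is arbitrary, c) follows.
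\end{proof}
\begin{lemma}
\label{lem:ift}
\begin{enumerate}
\item[\rm 1)] Let $f_n$ be the diagonal of an $n$-linear map of norm at most $C^n$, for $n\geq1$. Then $\sum_nf_n$ is smooth near $0$.
\item[\rm 2)] If $f$ is smooth and $\dd f(x_0)$ is an isomorphism, then $f$ is a local diffeomorphism at $x_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Expand $f_n(x+v)$ into $2^n$ terms, and collect those of degree at most $R$ in $v$. On a small ball that does not depend on $R$, the sums over $n$ converge geometrically. This gives property b).

2) We may assume that $x_0=0$, $f(0)=0$ and $\dd f(0)=\id$. By \eqref{eq:lip} with $R=1$, the map $f-\id$ has Lipschitz constant at most $1/2$ on a small ball. By the contraction principle, $f$ is a bi-Lipschitz map of this ball onto an open set. By the Neumann series, the linear terms $P_1^x$ have uniformly bounded inverses. Invert $P^x-f(x)$ formally up to order $R$. This gives polynomials $Q^x$ with locally uniformly bounded coefficients and
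\[
Q^x\big(f(x+v)-f(x)\big)=v+O(\|v\|^{R+1}).
\]
Since $f$ is bi-Lipschitz, $f^{-1}$ has property b).
\end{proof}

\end{document}
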